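\documentclass{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Locating Supermassive Black Hole Binaries in LISA Data without a Sky Search}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The likelihood for a supermassive black-hole (SMBH) binary observed by LISA is nearly degenerate over the sky. Existing pipelines deal with this by sampling, scanning or training a network. We show that the sky position can instead be obtained in closed form, from the change of the measured polarization with frequency and time, and we build a three-stage pipeline on this fact. The first stage uses no templates. For predominantly circular polarization, it locates the source up to reflection in the LISA plane with one linear regression and one scalar equation. We give an explicit error bound at finite signal-to-noise ratio, whose statistical part reaches the Cram\'er--Rao limit at leading order. The second stage searches over intrinsic parameters only, and returns two candidate directions for any polarization that is not linear. The third stage is a Gauss--Newton iteration from each candidate. For loud dominant-harmonic signals, in the nearly degenerate regime of long wavelengths and short segments, we prove that these two runs find the global maximum of the likelihood over all parameters, with the finite-arm, orbiting response. All results are analytic.
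\end{abstract}

\maketitle

\section{Introduction}

Merging SMBH binaries should reach signal-to-noise ratios (SNRs) of hundreds to thousands in LISA. Detecting them is easy. Locating them, which is what an electromagnetic follow-up requires, is harder. Most of the SNR arrives within hours, at wavelengths much longer than the arms, and to a first approximation such a signal can be fitted equally well from almost any direction.

Brown, Crowder, Cutler, Mandel and Vallisneri~\cite{Brown} met this problem in the first Mock LISA Data Challenge. Their pipeline combined a time--frequency track search, a template grid and a Markov Chain Monte Carlo (MCMC) search over nine parameters. It recovered the masses and the coalescence time of a binary with SNR $668$. However, it ended on a secondary maximum near the antipode of the source, with the distance wrong by a factor of two.

Later MCMC searches recover all the parameters in simulations~\cite{CP,CS,Katz}. Marsat, Baker and Dal Canton~\cite{MBD} explained the multimodality, and theirs is the work closest to ours. They identified eight sky modes, related by quarter turns about the normal to the constellation and by reflection in its plane. They also showed how the frequency dependence of the response and the motion of LISA separate these modes. Current pipelines fold the sky or jump between the modes~\cite{Weaving,Sasli}, optimize in each octant~\cite{Yi}, or learn the posterior from simulations~\cite{Spadaro,Srinivasan}. The fast search of Deng, Babak and Marsat~\cite{Deng} maximizes analytically over the extrinsic parameters, but yields no sky position. Without templates, one can scan the sky with a null stream~\cite{TL,Corona1,Corona2} or sample over wavelet models~\cite{RC}. The ratio of two channels in the long-wavelength limit confines the source to curves~\cite{BBC}. We know of no earlier closed-form localization of these sources, and of no proof that any of these searches reaches the global maximum in a bounded number of steps.

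Our starting point is that the two effects that lift the degeneracy can be inverted exactly. Let the wave propagate at polar angles $(\theta,\phi)$ in the frame of the constellation. To first order, the finite arm length mixes the two circular polarization channels, with a coefficient proportional to the frequency and to
\be\label{wdef}
w=\frac{2\sin\theta}{1+\cos^2\theta}\,\rme^{\rmi\phi}.
\ee
This number determines the direction up to reflection in the plane, and it changes sign at the antipode. The rotation of the constellation similarly yields a number that determines the direction up to the antipode. Both follow from linear fits to the data.

We obtain two guarantees. Theorem~\ref{t:one} bounds the error of a template-free estimate of $w$; its constants are explicit and apply to LISA's actual arm length and orbit. Theorem~\ref{t:two} states that two local iterations find the global maximum of the full likelihood. It needs an SNR within a constant factor of what any method needs to tell the source from its antipode, but we do not compute that constant.

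Sections~\ref{s:one}--\ref{s:three} describe the three stages and prove these results. Section~\ref{s:results} applies them to the waveforms of~\cite{Brown} and to an example, and section~\ref{s:future} lists what remains open.

\section{Stage 1: Polarization of the track}
\label{s:one}

We set $G=c=1$ and use the Fourier kernel $\rme^{2\pi\rmi ft}$. The wave propagates along the unit vector $k$ and has the form $g(f)H_{ij}$, where $g$ is an arbitrary complex function and $H$ is a constant complex transverse-traceless tensor. This describes the dominant harmonic of any circular nonprecessing binary, through merger and ringdown. The other $\ell=m$ harmonics share the same $H$, because ${}_{-2}Y_{\ell,\pm\ell}\propto(\sin\iota)^{\ell-2}(1\pm\cos\iota)^2$, with $\iota$ the inclination.

\subsection{The response}

We use the rigid adiabatic response~\cite{RCP,MB}, in the form of equations (21) and (26) of~\cite{MBD}. Up to a factor common to all links, the link from position $p_s$ to position $p_r$, with direction $e$ and length $L$, responds as
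\[
y_{sr}=g\,(e\cdot H\cdot e)\,\mathrm{sinc}[\pi fL(1-k\cdot e)]\,\rme^{\rmi\pi fk\cdot(p_r+p_s)} .
\]
The geometry is evaluated at the time $t(f)$ at which frequency $f$ arrives. The Michelson variable at spacecraft $a$ is
\[
X_a\propto y_{a-1,a}+Zy_{a,a-1}-y_{a+1,a}-Zy_{a,a+1},\qquad Z=\rme^{2\pi\rmi fL}.
\]
The constellation turns with angular speed $\Omega=2\pi/\mathrm{yr}$.

We write vectors in the LISA plane as complex numbers, and place spacecraft $a=0,1,2$ at $-L\omega^a/\sqrt3$ from the center, with $\omega=\rme^{2\pi\rmi/3}$. Our two channels are $y_\pm\propto\pm\sum_a\omega^{\mp a}X_a$. They are unitary combinations of the usual $A$ and $E$, so for identical links their noises are equal and independent. After whitening, the data in $N$ frequency bins are $y=h+n$, where $h$ is the signal and $n$ has $4N$ independent standard normal real components. Put
\be\fl
\eps=\frac{\pi fL}{2\sqrt3},\quad \kappa=k_x+\rmi k_y,\quad d=2-|\kappa|^2,\quad w=\frac{2\kappa}{d},\quad \beta=\frac{\kappa^3}{d},\quad\gamma=\mathrm{Im}\,\beta .
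\ee
The map $\kappa\mapsto w$ takes the unit disc onto $|w|\le2$. Its inverse, $\kappa=2w/(1+\sqrt{1+2|w|^2})$, does not increase distances.

For a unit vector $e$ in the plane, we define $P$ and $U=(U_+,U_-)$ by
\be\label{Udef}
e\cdot H\cdot e=P+U_+\bar e^2+U_-e^2 .
\ee
Tracelessness gives $H_{zz}=-2P$. Transversality gives $k_\parallel\cdot H\cdot k_\parallel=k_z^2H_{zz}$, where $k_\parallel$ is the in-plane part of $k$. Together they give
\be\label{P}
P=-(U_+\bar\kappa^2+U_-\kappa^2)/d .
\ee
Let $|H|$ be half the Frobenius norm, so that $|H|^2\ge|U|^2+\frac32|P|^2$. Let $C=|U_+|^2-|U_-|^2$, which vanishes when the detector sees linear polarization. The plus and cross amplitudes of the wave enter $U$ with the factors $(1+k_z^2)/2$ and $k_z$. Hence $U$ and $k$ determine $H$ when $k_z\neq0$, and
\be\label{norms}
|U|\ge|k_z||H|,\qquad |C|\le|k_z||H|^2 .
\ee
All these quantities refer to the orientation at $t=0$, a time within the observed segment.

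\begin{lemma}\label{l:resp}
After scalar factors are absorbed into $g$, the signal for $\eps\le0.07$ is
\be\label{resp}
h=g\,(U+\rmi\eps W+\vartheta),\qquad W=BU,\qquad
B=\left(\begin{array}{cc}\bar\beta&w\\ \bar w&\beta\end{array}\right),
\ee
with $|\vartheta|\le(13\eps^3+2.4\,\Omega|t(f)|)\,|H|$.
\end{lemma}

\begin{proof}
First take $t=0$. The arm opposite spacecraft $a$ has direction $\rmi\omega^a$ and midpoint $L\omega^a/(2\sqrt3)$. By (\ref{Udef}), the projection $H_a$ of $H$ on it obeys
\[
-H_a=U_+\omega^a+U_-\omega^{-a}-P .
\]
Put $u_a+\rmi v_a=\kappa\omega^{-a}$ and $b=\pi fL=2\sqrt3\,\eps$. The two links on this arm respond as $\eta_a\pm\eta_a'=H_a\rme^{2\rmi\eps u_a}(S_a\pm S'_a)$, where $S_a\pm S'_a=\mathrm{sinc}[b(1\mp v_a)]$. Thus
\[
X_a\propto(1+Z)(\eta_{a+1}-\eta_{a-1})+(1-Z)(\eta'_{a+1}+\eta'_{a-1}).
\]
Since $(1-Z)/(1+Z)=-\rmi\tan b$, the signal $h_\pm$ is, up to a common factor, the coefficient of $\omega^{\pm a}$ in $-H_a\Theta^\pm_a$, where
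\[
\Theta_a^\pm=\rme^{2\rmi\eps u_a}\bigl(S_a\pm S'_a\tan b/\sqrt3\bigr).
\]

We now drop the index $a$. Taylor's theorem gives $0\le S-1+2\eps^2(1+v^2)\le9.6\,\eps^4$ and
\[
\bigl|\rme^{2\rmi\eps u}-(1+2\rmi\eps u)(1-2\eps^2u^2)\bigr|\le\textstyle\frac83\eps^3|u|^3+\frac23\eps^4 .
\]
Also $S'=\int_0^1\sin(bx)\sin(bxv)\,\rmd x$, so $|S'|\le4\eps^2|v|$, and $\tan b\le1.021\,b$. Because $u^2+v^2=|\kappa|^2$, the second-order terms are the same on all three arms. With $m=1-2\eps^2(1+|\kappa|^2)>0.98$, we get
\be\label{Theta}
|\Theta^\pm-m(1+2\rmi\eps u)|\le\eps^3(8.2|v|+2.7|u|+1.1).
\ee
As $2u_a=\kappa\omega^{-a}+\bar\kappa\omega^a$, the main term contributes $m(U+\rmi\eps W)$, where
\be\label{W}
W_+=\kappa U_--\bar\kappa P,\qquad W_-=\bar\kappa U_+-\kappa P .
\ee
Substituting (\ref{P}) gives $W=BU$. Over the three arms, the root mean squares of $u$ and $v$ are at most $1/\sqrt2$, and that of $H_a$ is at most $|H|$. By Cauchy--Schwarz, (\ref{Theta}) contributes at most $8.81\,\eps^3|H|$ to each channel. Multiplying by $\sqrt2$ and dividing by $m$ gives less than $13\eps^3|H|$.

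At time $t$ the same argument holds in a frame rotated by an angle $\varphi\le\Omega|t|$, and the Doppler phase of the center is a scalar. The rotation changes $H$ by at most $2\varphi|H|$ and $\kappa$ by at most $\varphi$. The bilinear map (\ref{W}) obeys $|W|\le1.53|\kappa||H|$. So $U+\rmi\eps W$ changes by at most $(2+4.6\eps)\varphi|H|\le2.4\,\varphi|H|$.
\end{proof}

For $L=2.5$~Gm, the lemma covers frequencies up to $9$~mHz.

\subsection{The estimate}

We call the brighter channel $+$; exchanging the channels only conjugates $\kappa$. The ratio of the channels does not involve $g$, and for $\vartheta=0$ it is
\[
R(\eps)=\frac{U_-+\rmi\eps W_-}{U_++\rmi\eps W_+}.
\]
Let $D=\det(1+\rmi\eps B)$, so that $|D-1|\le2\eps|\beta|+\eps^2|w|^2$. The vector $x=(1+\rmi\eps B)U$ obeys $\rmd x/\rmd\eps=\rmi(B+\rmi\eps\det B)x/D$. Multiples of $x$ do not change the ratio, so
\be\label{ric}
D\,\frac{\rmd R}{\rmd\eps}=\rmi Q(R;w),\qquad Q(R;w)=\bar w+2\rmi\gamma(w)R-wR^2 .
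\ee
For circular polarization, $R=0$, the slope of the ratio is thus essentially $\rmi\bar w$. In general we must invert $Q$. We extend $\gamma(w)$ outside $|w|\le2$ by projecting $w$ onto that disc.

\begin{lemma}\label{l:inv}
If $|R|<(3-\sqrt5)/2\approx0.382$, then $w\mapsto Q(R;w)$ is a bijection of $\mathbb C$, and
\be\fl
|Q(R;w)-Q(R;w')|\ge\chi(R)|w-w'|,\qquad \chi(R)=(1-|R|^2)\Bigl(1-\frac{3|R|}{1+|R|^2}\Bigr).
\ee
\end{lemma}

\begin{proof}
For $\kappa=r\rme^{\rmi\phi}$ we have $\gamma=r^3\sin3\phi/d$ and $|w|=2r/d$. The gradient of $\gamma$ in the $w$ plane has radial component $(6r^2-r^4)\sin3\phi/(4+2r^2)$ and angular component $\frac32r^2\cos3\phi$. So $\gamma$ is $\frac32$-Lipschitz. Write $R=|R|\rme^{\rmi\psi}$, $w=\rme^{-\rmi\psi}(w_1+\rmi w_2)$ and $p=2|R|/(1+|R|^2)$. Then
\be\label{split}
\rme^{-\rmi\psi}Q=(1-|R|^2)\,w_1-\rmi(1+|R|^2)(w_2-p\gamma).
\ee
The map $(w_1,w_2)\mapsto(w_1,w_2-p\gamma)$ differs from the identity by a contraction with constant $3p/2<1$. Both claims follow.
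\end{proof}

The condition concerns the polarization seen by the detector. Take $\theta$ and $\iota$ as acute angles, and put $a_1=\tan^4(\theta/2)$ and $a_2=\tan^4(\iota/2)$. The antenna factors above give $|R(0)|\le(a_1+a_2)/(1+a_1a_2)$. This is below $0.38$ whenever both angles are below $67^\circ$.

For a stationary constellation, the lemmas already give an exact statement. The true ratio $h_-/h_+$ is meromorphic in $\eps$, with value $R(0)$ and slope $\rmi Q(R(0);w)$ at the origin. So if $|R(0)|<0.38$, the signal on any frequency interval, however high, determines $w$ whatever the waveform $g$. Reflection in the plane is then the only exact degeneracy on the sky.

With noisy data, we take the bins occupied by the track and a reference value $\eps_0$ within their range, and regard both as fixed. Stage 1 is then:
\begin{enumerate}
\item Fit $y_-\approx[\hat R+\hat R'(\eps-\eps_0)]\,y_+$ by ordinary least squares.
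\item Solve $Q(\hat R;\hat w)=-\rmi\hat R'$. By (\ref{split}), $w_1$ is explicit and $w_2$ solves a monotone scalar equation.
\end{enumerate}
The cost is $O(N)$. Regressing one channel on another to remove an unknown input is the cross-relation idea of blind identification~\cite{Xu}.

To state the error, let $\rho_+=\|h_+\|$. Let $\bar\eps$ and $\sigma$ be the mean and standard deviation of $\eps_j$ with weights $|h_{+j}|^2$. Put $\xi_j=(\eps_j-\bar\eps)/\sigma$ and $\Xi^2=1+\max\xi_j^2$. Let $\ell_j=R(\eps_0)+R'(\eps_0)(\eps_j-\eps_0)$ be the tangent line, $R_m=\max|\ell_j|$, and $\mu=\|h_--\ell h_+\|/\rho_+$.

The number $\mu$ is the weighted root mean square of $h_-/h_+-\ell$, and Lemma~\ref{l:resp} bounds it explicitly. With $a=W_+/U_+$, we have $R-\ell=-\rmi aR'(\eps_0)(\eps-\eps_0)^2/(1+\rmi\eps a)$. Also $h_--Rh_+=g(\vartheta_--R\vartheta_+)$. Therefore
\be\label{mu}
\Bigl|\frac{h_-}{h_+}-\ell\Bigr|\le\frac{|aR'(\eps_0)|(\eps-\eps_0)^2}{|1+\rmi\eps a|}
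+\frac{\sqrt{1+|R|^2}\,|\vartheta|}{|U_++\rmi\eps W_++\vartheta_+|}.
\ee

\begin{theorem}\label{t:one}
Let $u>0$, $s=2\sqrt N+u$ and $\tau=\Xi s/\rho_+$. Suppose that $\tau<1$ and $R_m\le1$, and put
\[
\mathcal E=\frac{1}{(1-\tau)^2}\Bigl[\mu+\sqrt{1+R_m^2}\;\frac{2+u+\tau s}{\rho_+}\Bigr].
\]
With probability at least $1-2\rme^{-u^2/2}$, we have $|\hat R-R(\eps_0)|\le\Xi\mathcal E$ and, provided $|\hat R|\le0.38$,
\be\label{bound}
|\hat w-w|\le\frac{1}{\chi(\hat R)}\Bigl[(1+5\,\Xi\sigma)\frac{\mathcal E}{\sigma}+|D(\eps_0)-1|\,|R'(\eps_0)|\Bigr].
\ee
\end{theorem}

\begin{proof}
A standard normal vector in $\mathbb R^p$ has norm at most $\sqrt p+u$, except with probability $\rme^{-u^2/2}$ (\cite{BLM}, theorem 5.6). So we may assume $\|n\|\le s$.

Let $M$ be the $N\times2$ matrix with rows $y_{+j}(1,\xi_j)$, and let $M_0$ have rows $h_{+j}(1,\xi_j)$. Then $M_0^\dagger M_0=\rho_+^2$ and $\|M-M_0\|\le\tau\rho_+$. The singular values of $M$ are therefore at least $(1-\tau)\rho_+$. Put $n'=n_--\ell n_+$. In the basis $(1,\xi)$, the coefficients of the fitted line differ from those of $\ell$ by
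\[
\Delta=(M^\dagger M)^{-1}\bigl[M^\dagger(h_--\ell h_+)+M_0^\dagger n'+(M-M_0)^\dagger n'\bigr].
\]
The first term contributes at most $\mu/(1-\tau)$. The vector $M_0^\dagger n'$ is a centered Gaussian in $\mathbb R^4$ with covariance at most $\rho_+^2(1+R_m^2)$. Its norm is thus at most $\rho_+\sqrt{1+R_m^2}\,(2+u)$, again except with probability $\rme^{-u^2/2}$. The last vector has norm at most $\tau\rho_+\sqrt{1+R_m^2}\,s$. Hence $|\Delta|\le\mathcal E$.

Evaluating $R$, $R'$ and $D$ at $\eps_0$, we obtain $|\hat R-R|\le\Xi\mathcal E$ and $|\hat R'-R'|\le\mathcal E/\sigma$. By (\ref{ric}),
\[\fl
Q(\hat R;\hat w)-Q(\hat R;w)=-\rmi(\hat R'-R')-\rmi(1-D)R'+Q(R;w)-Q(\hat R;w).
\]
The last difference is at most $[2|\gamma|+|w|(|R|+|\hat R|)]\,|\hat R-R|\le5\,\Xi\mathcal E$. Lemma~\ref{l:inv} now gives (\ref{bound}).
\end{proof}

The statistical error cannot be reduced without knowledge of the waveform. To see this, take $\vartheta=0$ and treat every $g_j$ as unknown. Projecting out the $g_j$ leaves the Fisher form $\sum_j|h_{+j}|^2|\rmd R(\eps_j)|^2/(1+|R(\eps_j)|^2)$. Eliminating $R(0)$ then leaves $\rho_+^2\sigma^2|\rmd Q|^2/(1+|R|^2)$, to leading order in $\eps$. To the same order, the Gaussian term $M_0^\dagger n'$ gives each real component of $\hat R'$ the variance $(1+|R|^2)/(\rho_+\sigma)^2$. This is the Cram\'er--Rao bound.

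\section{Stage 2: Grid search and linear fit}
\label{s:two}

Templates allow us to drop the restriction on $|R|$ and to use the motion of LISA as information. Let $V=\rmd U/\rmd t$ at $t=0$. Let $\varpi$ be the spin rate of the constellation about its normal, and $\nu$ the velocity of the unit normal, written as a complex number. Both are known. On the standard orbits, $|\varpi|=\Omega/2$ and $|\nu|=\sqrt3\,\Omega/2$.

\begin{lemma}\label{l:id}
Suppose $k_z\ne0$. Put $q=\kappa/k_z$, $\alpha_+=(V_++2\rmi\varpi U_+)/\nu$ and $\alpha_-=(V_--2\rmi\varpi U_-)/\bar\nu$. Then
\begin{eqnarray}
U_+\bar W_--W_+\bar U_-=C\,w,\label{idw}\\
U_+\bar\alpha_+-\bar U_-\alpha_-=C\,\zeta,\qquad \zeta=q\Bigl(\frac12+\frac{1}{2+|q|^2}\Bigr).\label{idz}
\end{eqnarray}
The map $q\mapsto\zeta$ is a diffeomorphism of $\mathbb C$.
\end{lemma}

\begin{proof}
Equation (\ref{P}) gives $U_+\bar P-\bar U_-P=-C\kappa^2/d$. By (\ref{W}), the left side of (\ref{idw}) is $C\kappa-\bar\kappa(U_+\bar P-\bar U_-P)=C\kappa(1+|\kappa|^2/d)=Cw$.

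A unit vector $e$ fixed in the constellation moves as $\dot e=\varpi\,\hat z\times e-(\nu\cdot e)\hat z$. By transversality and (\ref{Udef}),
\[
-\hat z\cdot H\cdot e=q\cdot H\cdot e=\bar e\,(U_+\bar q+Pq/2)+e\,(U_-q+P\bar q/2).
\]
Differentiating (\ref{Udef}) and using $2\nu\cdot e=\nu\bar e+\bar\nu e$ shows that the two brackets are $\alpha_+$ and $\alpha_-$. The left side of (\ref{idz}) is then $Cq+\frac12\bar q(U_+\bar P-\bar U_-P)=Cq(1-|\kappa|^2/2d)$. This equals $C\zeta$, since $|\kappa|^2/d=|q|^2/(2+|q|^2)$. Finally, $\zeta$ has the argument of $q$, and $\rmd|\zeta|/\rmd|q|\ge7/16$.
\end{proof}

A time shift adds a real multiple of $U$ to $W$, which leaves (\ref{idw}) unchanged. So $w$ can be measured without an accurate coalescence time.

Now let $g_\lambda\in\mathbb C^N$ be a smooth family of whitened templates of unit norm, with arrival times $t_\lambda\in\mathbb R^N$. The intrinsic parameters $\lambda$ range over a compact box $\Lambda$. They include the coalescence time $t_c$ at the constellation, which enters through $\rme^{2\pi\rmi ft_c}$. We make two assumptions, and verify them for the waveforms of~\cite{Brown} in section~\ref{s:results}.
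\begin{enumerate}
\item[(A)] $g_{\lambda'}$ is proportional to $g_\lambda$ only if $\lambda'=\lambda$.
\item[(B)] For each $\lambda$, the vectors $g$, $\rmi g$, $fg$, $tg$, $\rmi tg$ and $\partial g/\partial\lambda^i$ are linearly independent over $\mathbb R$.
\end{enumerate}

The small parameters are $\delta_1=\max\eps_j$ and $\delta_2=\Omega T$, where $T=\max|t_{\lambda,j}|$. We put $\delta=\max(\delta_1,\delta_2)$ and assume nothing about their ratio. We hold the templates and the shape of the orbits fixed as $L$ and $\Omega$ vary. The orbital radius is then proportional to $L$, and the Doppler phase not absorbed in $t_c$ is $O(L\Omega)$. Taylor's theorem in $(L,\Omega)$ gives the full signal as
\be\label{exp}
h(\lambda,k,H)=g_\lambda(U+\rmi\eps W+t_\lambda V)+O(\delta^2|H|).
\ee
The same remainder estimate holds for the first two derivatives in $(\lambda,k)$, and $h$ is linear in $H$.

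Let $\rho=|U|$ for the true source; this is its SNR to leading order. We fix a constant $K$ and maximize the likelihood over $\lambda\in\Lambda$, the whole sky, and $|H|\le K\rho$. The last condition is a lower limit on the distance. We assume that the true source has
\be\label{src}
|H|\le K\rho/2,\qquad|C|\ge\rho^2/K,\qquad\mathrm{dist}(\lambda,\partial\Lambda)\ge1/K .
\ee
From here on, the constants in $O(\cdot)$ depend only on $K$, the templates and the shape of the orbits. They do not depend on $L$, $\Omega$, $\rho$ or the small number $c$ introduced below.

Stage 2 has three steps.
\begin{enumerate}
\item On a grid in $\Lambda$ with spacing $\delta$, maximize $\sum_\pm|g_\lambda^\dagger y_\pm|^2$, the $\mathcal F$-statistic~\cite{JKS} used in~\cite{Deng}. Call the best point $\lambda_1$, and put $U_1=g_{\lambda_1}^\dagger y$.
\item With $g$, $t$ and $\partial_ig$ evaluated at $\lambda_1$, make the real-linear least-squares fit
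\be\label{fit}
y\approx g(\hat U+\rmi\eps\hat W+t\hat V)+\sum_{i\ne t_c}\Delta\lambda^i\,\partial_ig\,U_1 .
\ee
\item If $\delta_1\ge\delta_2$, insert $(U_1,\hat W)$ in (\ref{idw}), which gives two mirror-image directions. Otherwise insert $(U_1,\hat V)$ in (\ref{idz}), which gives two antipodal directions. Together with $(\lambda_1,U_1)$, these are the two \emph{starting points}.
\end{enumerate}

We call an allowed parameter point a \emph{good fit} if $\|y-h\|\le c\rho\delta$.

\begin{lemma}\label{l:start}
Let $c$ be small enough, $\delta\le c$ and $\|n\|\le c\rho\delta$. Then every good fit lies in the interior of the allowed region and has $|C|/\rho^2$ and $|k_z|$ bounded away from zero. It differs from one of the starting points by $O(\delta)$ in $(\lambda,U/\rho)$ and by $O(c)$ in $k$.
\end{lemma}

\begin{proof}
Scale $\rho$ to $1$. The true source is a good fit, and the grid point nearest to it leaves a residual $O(\delta)$. So $\|y-g_{\lambda_1}U_1\|=O(\delta)$. By (\ref{exp}), every good fit then has $\|g_\lambda U-g_{\lambda_1}U_1\|=O(\delta)$.

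By (A) and (B), the map $(\lambda,U)\mapsto g_\lambda U$ is an injective immersion. On the compact set $\frac12\le|U|\le2$ its inverse is therefore Lipschitz. Thus $\lambda-\lambda_1$ and $U-U_1$ are $O(\delta)$ for all good fits, including the source. It follows that $|C|\ge1/(2K)$, and (\ref{norms}) gives $|k_z|\ge1/(2K^3)$.

Take the unknowns in (\ref{fit}) to be $\hat U$, $\delta_1\hat W$, $T\hat V$ and $\Delta\lambda$. The regressors then do not depend on $L$ or $\Omega$. They are linearly independent: project a vanishing combination along $U_1$ and orthogonally to it, and apply (B) with $\partial g/\partial t_c=2\pi\rmi fg$. By compactness, their smallest singular value is bounded below.

Now expand (\ref{exp}) about $\lambda_1$ for a good fit. Up to $O(\delta^2)$ it has the form (\ref{fit}), with coefficients $U$, $W+\varsigma U_1$ and $V$, where the real number $\varsigma$ is proportional to the error in $t_c$. Since $\|y-h\|\le c\delta$ and $\delta\le c$,
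\[
\delta_1(\hat W-W-\varsigma U_1)=O(c\delta),\qquad T(\hat V-V)=O(c\delta).
\]
If $\delta=\delta_1$, the term $\varsigma U_1$ cancels in (\ref{idw}), and we recover $w$ to within $O(c)$. If $\delta=\delta_2$, then $\hat V-V=O(c\Omega)$, and (\ref{idz}) recovers $\zeta$ to within $O(c)$. In both cases $k$ is within $O(c)$ of one of the two directions.

The two starting points have the same $|H|$, because their tensors are either mirror images or equal. All good fits therefore have the $|H|$ of the source to within $O(c)$. By (\ref{src}), they are interior points.
\end{proof}

\section{Stage 3: Gauss--Newton iteration}
\label{s:three}

From each starting point we run the Gauss--Newton iteration for $\|y-h\|^2$. We use the full response, not its expansion, and the coordinates $(\lambda,U,\kappa)$ with the sign of $k_z$ fixed. A run that becomes undefined is stopped, and we return the best allowed point reached.

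The Fisher matrix becomes singular as $\delta\to0$, so the usual local convergence theorem~\cite{DS} does not by itself give a basin of fixed size. The proof below adapts it by rescaling the sky coordinates.

\begin{theorem}\label{t:two}
Assume (A), (B) and (\ref{src}). There is a $c>0$, depending only on $K$, the templates and the shape of the orbits, with the following property. If $\delta\le c$ and $\|n\|\le c\rho\delta$, then:
\begin{enumerate}
\item[(a)] at most two good fits are stationary points of the likelihood, and the global maximum is one of them;
\item[(b)] each of them is the limit of one of the two runs;
\item[(c)] after $i$ steps, the log likelihood returned is within $O(4^{-i}\rho^2\delta^2)$ of the global maximum.
\end{enumerate}
The condition on $n$ holds with probability at least $1-\rme^{-u^2/2}$ when $c\rho\delta\ge2\sqrt N+u$.
\end{theorem}

\begin{proof}
Scale $\rho$ to $1$. For a displacement $\Delta$ in $(\lambda,U,\kappa)$, let $|\Delta|$ be the Euclidean norm, and define the rescaled norm by
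\[
|\Delta|_*^2=|\Delta\lambda|^2+|\Delta U|^2+\delta^2|\Delta\kappa|^2 .
\]
Then $|\Delta|_*\le|\Delta|\le|\Delta|_*/\delta$. We work in a ball of fixed small radius about a good fit, where $|C|$ and $|k_z|$ stay bounded below.

Let $J$ be the Jacobian of $h$, regarded as an operator on the rescaled norm. The leading term $g_\lambda U$ of (\ref{exp}) does not depend on $\kappa$, and the other terms are $O(\delta)$ with two derivatives. Hence $J=O(1)$, and
\be\label{lip}
\|J(x)-J(x')\|=O(|x-x'|)
\ee
for any two points $x$ and $x'$ of the ball.

Next we bound $J$ from below. Let $\Delta W$ and $\Delta V$ be the linear changes caused by $\Delta\kappa$ at fixed $U$. Then
\[\fl
J\Delta=g\,[\Delta U+\rmi\eps(\Delta W+\varsigma U)+t\,\Delta V]+\sum_{i\ne t_c}\Delta\lambda^i\,\partial_ig\,U+O(\delta|\Delta|_*),
\]
where $\varsigma=4\sqrt3\,\Delta t_c/L$. By the independence of the regressors in (\ref{fit}), the norm of the main term controls $\Delta U$, the $\Delta\lambda^i$ with $i\neq t_c$, $\delta_1(\Delta W+\varsigma U)$ and $T\Delta V$. Differentiating (\ref{idw}) and (\ref{idz}) at fixed $U$ gives
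\[
|\Delta\kappa|=O(|\Delta W+\varsigma U|),\qquad \Omega|\Delta\kappa|=O(|\Delta V|).
\]
So the main term also controls $\delta\,\Delta\kappa$, hence $\delta_1\Delta W$, and hence $\Delta t_c$. For small $c$ we conclude that $|\Delta|_*=O(\|J\Delta\|)$.

Let $x^*$ be a stationary good fit, with residual $r^*=y-h(x^*)$. Then $J(x^*)^{\mathrm T}r^*=0$ and $\|r^*\|\le c\delta$. Start from the point $x_0$ that Lemma~\ref{l:start} assigns to $x^*$, and put $e_i=x_i-x^*$ and $J_i=J(x_i)$. One step gives
\[\fl
e_{i+1}=(J_i^{\mathrm T}J_i)^{-1}\Bigl\{J_i^{\mathrm T}\bigl[J_ie_i-h(x_i)+h(x^*)\bigr]+\bigl[J_i-J(x^*)\bigr]^{\mathrm T}r^*\Bigr\}.
\]
By (\ref{lip}) and the lower bound on $J$,
\be\label{rec}
|e_{i+1}|_*=O\bigl(|e_i|\,(|e_i|_*+c\delta)\bigr).
\ee
Lemma~\ref{l:start} gives $|e_0|=O(c)$ and $|e_0|_*=O(\delta)$. So $|e_1|_*\le K_1c\delta$ for some $K_1=O(1)$. Whenever $|e_i|_*\le K_1c\delta$, the iterate lies in the ball, and (\ref{rec}) with $|e_i|\le|e_i|_*/\delta$ gives $|e_{i+1}|_*=O(c)\,|e_i|_*$. For small $c$ the error at least halves at every step. This proves (b), and shows that there are at most two stationary good fits.

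A global maximum exists by compactness, and its residual is at most $\|n\|$. It is therefore a good fit, so it is interior and stationary. This proves (a). Taking it as $x^*$, the deficit in log likelihood at $x_i$ is
\[\fl
\textstyle\frac12\|h(x_i)-h(x^*)\|^2-r^{*\mathrm T}[h(x_i)-h(x^*)]=O(|e_i|_*^2+c\delta|e_i||e_i|_*)=O(|e_i|_*^2),
\]
which proves (c). The probability bound is the one used in Theorem~\ref{t:one}.
\end{proof}

The threshold $\rho\gtrsim1/\delta$ has the right scaling. By (\ref{exp}), the sources $(\lambda,k,H)$ and $(\lambda,-k,H)$ produce signals a distance $O(\rho\delta)$ apart. As $\rho\delta\to0$, the success rate of any test between them tends to one half.

\section{Results for SMBH binaries}
\label{s:results}

We first check that Theorem~\ref{t:two} covers the nonspinning second-order post-Newtonian templates of~\cite{Brown}, on a fixed band below their cutoff. After normalization their amplitude does not depend on $\lambda$, and their phase is~\cite{PW}
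\[
\Psi=2\pi ft_c+\psi_0f^{-5/3}+\psi_2f^{-1}+\psi_3f^{-2/3}+\psi_4f^{-1/3},
\]
with $t=\Psi'/2\pi$. In terms of the chirp mass $M_c$ and the symmetric mass ratio $\eta$, we have $\psi_0\propto M_c^{-5/3}$ and $\psi_2/\psi_0\propto M_c^{2/3}\eta^{-2/5}(743/336+11\eta/4)$. The latter has a negative $\eta$ derivative for $\eta<0.53$. So $(t_c,\psi_0,\psi_2)$ are coordinates, even if $\Lambda$ extends slightly beyond equal masses.

Suppose there are $N\ge9$ adjacent Fourier bins, and that the tracks lie inside the data segment. Condition (B) requires the independence of $\{1,f,t\}$ and of $\{1,f,t,\partial\Psi/\partial\psi_0,\partial\Psi/\partial\psi_2\}$. These functions involve nine powers of $f$. By Descartes' rule, a combination that vanishes on nine bins vanishes identically. The coefficients of $f^{-8/3}$, $f^{-5/3}$ and $f^{-1}$, taken in that order, then show that it is trivial.

For (A), the phase difference of two templates changes by less than $2\pi$ between adjacent bins. If it is constant modulo $2\pi$, it is therefore constant on the bins, and Descartes' rule gives $\lambda=\lambda'$. Under the conditions of Theorem~\ref{t:two}, the nine-parameter MCMC stage of~\cite{Brown} can thus be replaced by two deterministic runs, whose result cannot be a secondary maximum.

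To show the size of the bound in Theorem~\ref{t:one}, we evaluate it for an idealized merger. Take $L=2.5$~Gm, $\theta=\iota=45^\circ$ and $\rho_+=3000$, spread evenly over $N=50$ bins between $1$ and $6$~mHz. Take $|t|\le5000$~s, with root mean square $800$~s. The frequencies and times are roughly those of an equal-mass binary with a redshifted total mass of $3\times10^6\,M_\odot$. We put $\eps_0$ at the center of the band and $u=3.3$. Table~\ref{t:ex} lists the resulting quantities.

\begin{table}
\caption{\label{t:ex}Theorem~\ref{t:one} evaluated for the example in the text. The entries follow from (\ref{norms}), (\ref{ric}), (\ref{mu}) and Lemma~\ref{l:resp}; no data were simulated.}
\begin{indented}
\item[]\begin{tabular}{@{}ll}
\br
Source & $|w|=0.943$, $|\beta|=0.236$, $|R(0)|\le0.059$\\
Band & $\eps_0=0.0265$, $\sigma=0.0109$, $\Xi\le2$\\
Ratio & $|R'(\eps_0)|\le0.99$, $R_m\le0.104$, $|D(\eps_0)-1|\le0.014$\\
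Errors & $\mu\le1.4\times10^{-3}$, $\tau\le0.012$, $\mathcal E\le3.33\times10^{-3}$\\
Inversion & $|\hat R|\le0.092$, $\chi(\hat R)\ge0.72$\\
\mr
Result & $|\hat w-w|<0.5$ with probability above $99\%$\\
\br
\end{tabular}
\end{indented}
\end{table}

The quarter-turn images of the source lie at a distance $1.33$ in $w$, and the antipode at $1.89$. With probability above $99\%$, the estimate is therefore closer to the true mirror pair than to any of the other six modes. No template, mass estimate or likelihood evaluation has been used. The bound is conservative: the statistical error is about $1/(\rho_+\sigma)=0.03$ in each component of $w$, or roughly one degree.

The gain over current methods lies in the removal of the sky search and in the guarantees. Relative to the analytic maximization of~\cite{Deng}, one further linear fit supplies the sky position. Relative to octant-by-octant searches~\cite{Weaving,Sasli,Yi}, eight regions become two explicit points, with a proof that no better fit lies elsewhere. Relative to null streams~\cite{Corona2}, the scan of the sky becomes a scalar equation, at the price of assuming a fixed polarization. The samplers and networks provide full posteriors, and several treat richer waveforms than ours. We make no claim about relative running times.

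\section{Future Directions}
\label{s:future}

The most immediate task is a test on simulated data, which we have not carried out. The constant $c$ in Theorem~\ref{t:two} is not computed, so that theorem does not by itself certify a particular binary at LISA's actual $L$ and $\Omega$. Nor does it cover segments lasting a sizable fraction of a year, such as the five-month signal analyzed in~\cite{Brown}. A computable value of $c$ would turn it into a certificate for individual events.

The signal model should also be extended. Harmonics with $\ell\ne m$, precession and unequal arms enter Theorem~\ref{t:one} through $\mu$, and they matter once $\mu$ is comparable to $\sigma$. This can easily happen for the $(2,1)$ harmonic of an unequal-mass binary. The identities (\ref{idw}) and (\ref{idz}) hold for each harmonic separately, so the natural remedy is to give each its own coefficients in (\ref{fit}). We have not extended Theorem~\ref{t:two} to that case, or to overlapping sources and non-Gaussian noise.

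\end{document}
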